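# Local Computation of Spanning Trees in Expanders with Fewer than √n Probes

Claude

*Autonomous unpublished manuscript*

## Abstract

Peng and Wang (ICALP 2026) gave a local computation algorithm for an exact spanning tree of a bounded-degree expander with $\tilde O(\sqrt n)$ probes per query. This was regarded as nearly optimal. We show that, when the input is promised to be an expander, $\tilde O(n^{1/4})$ probes suffice for every query and every choice of random bits. If probes are counted in expectation for each query, as in Peng and Wang's definition, then $\operatorname{polylog} n$ probes suffice. Both bounds also hold for near-regular expanders of any degree.

## 1. Introduction

A *local computation algorithm* (LCA) for spanning trees has access to a connected simple graph $G=(V,E)$, with $V=[n]$, and to a read-only random tape. A *probe* returns the degree of a vertex, or its $i$-th neighbor if there is one. Given an edge, the algorithm says whether it belongs to a subgraph determined by $G$ and the tape. It keeps no memory between queries. The subgraph must be a spanning tree with high probability.

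As in [PW], the cost is the number of probes. Our tapes have polynomial length. A *parent oracle* is a stronger object: given a vertex, it returns its parent in a rooted spanning tree. Two parent queries answer an edge query.

### Previous results

Suppose $G$ has maximum degree at most $d$ and conductance at least $\phi$. The latter means that $|E(U,V\setminus U)|\ge\phi\min\{\operatorname{vol}U,\operatorname{vol}(V\setminus U)\}$ for every $U$, where $\operatorname{vol}$ is the sum of degrees.

- Levi, Medina and Tubul [LMT] gave an LCA for a sparse connected spanning subgraph, not necessarily a tree. It uses $\tilde O(\sqrt n/\phi^2)$ probes for bounded $d$.
- Peng and Wang [PW, Theorem 1.1] obtained an exact spanning tree of depth $O(\phi^{-2}\log n)$, with probability $1-1/n$, using $O(\sqrt n(\phi^{-2}\log^2n+d))$ probes.
- For $G(n,p)$ with $np=n^\delta$, they obtained $\tilde O(n^{(1-\delta)/2})$ probes, also allowing *pair probes* that test adjacency [PW, Theorem 1.2].

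To my knowledge, the last two are the best known bounds for exact spanning trees in these settings.

### New results

Suppose all degrees lie in $[d/\kappa,d]$, where $d\le n$, and the algorithm is given $d,\kappa,\phi$. One can always take $\kappa=d$, and for regular graphs one can take $\kappa=1$. Put
$$\tau=\lceil 4\kappa\phi^{-2}\ln(2n)\rceil .$$
Thus $\tau=O(\log n)$ for bounded-degree expanders and for regular expanders. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $n^{-\omega(1)}$, uniformly over the admissible graphs.

**Theorem 1 (worst-case probes).** There is a parent oracle that always makes at most $n^{1/4}\tau^{O(1)}$ probes per query and w.o.p. describes a spanning tree of $G$. More generally, for every integer $1\le\ell\le\sqrt n$, a tree of depth at most $\ell+2\tau$ can be obtained with $\sqrt{n/\ell}\;\tau^{O(1)}$ probes.

**Theorem 2 (expected probes).** There is an LCA that w.o.p. describes a spanning tree of $G$ and, for every edge, answers the query with $\tau^{O(1)}$ probes in expectation over the tape.

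Theorem 2 uses exactly the complexity measure of [PW, Definition 1.1]. The algorithm of [PW] also has a worst-case bound, which Theorem 1 improves.

**Theorem 3 (pair probes).** If pair probes are allowed, there is a parent oracle that always makes at most $\min\{n^{1/4},(n/d)^{1/3}\}\,\tau^{O(1)}$ probes per query and w.o.p. describes a spanning tree.

For $G(n,p)$ with $np=n^\delta$ and constant $0<\delta<1$, Chernoff and union bounds show that $d=2np$, $\kappa=4$, $\phi=1/8$ are admissible w.o.p. Theorem 3 therefore lowers the exponent $(1-\delta)/2$ to $\min\{1/4,(1-\delta)/3\}$, and Theorem 2 gives polylogarithmic expected cost.

For very irregular graphs, a simple argument removes the degree term from the bound of [PW].

**Proposition 4.** For graphs of conductance at least $\phi$ and arbitrary degrees, there is a parent oracle that always makes $O(\sqrt n\,\phi^{-2}\log^{3/2}n)$ probes and succeeds with probability at least $1-1/n$.

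For constant $\phi$, Theorem 1 and Proposition 4 together improve the probe bound of [PW, Theorem 1.1] by a factor $n^{\Omega(1)}$ for every $d$.

### Relation to lower bounds

The near-optimality statement in [PW] rests on the $\Omega(\sqrt n)$ lower bound of Levi, Ron and Rubinfeld [LRR, Theorem 1]. That bound concerns algorithms that are correct on *all* connected bounded-degree graphs. Its proof compares a random regular graph with a graph in which the queried edge is a bridge between two large parts.

The second graph is not an expander. The argument shows that an algorithm correct on all graphs is slow even on expander inputs. It does not apply when conductance is promised, as it is here and in [PW, Theorem 1.1].

Our faster algorithms do not retain the logarithmic depth of [PW]. For parent oracles this is unavoidable. Finding a path between two given vertices of a random cubic graph, with constant success probability, takes $\Omega(\sqrt n)$ probes [AGJL]. Such graphs are expanders with high probability, and following parents finds a path. Hence a parent oracle with $q$ probes and depth $D$ has $qD=\Omega(\sqrt n)$.

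### Ideas and credit

Following [LMT, PW], every query builds the same *core* tree from about $q$ random walks. A vertex that spends $q$ probes finds the core with probability about $q^2/n$.

A vertex that fails follows a default pointer. It suffices that *some* vertex along its pointer path finds the core. Peng and Wang use this principle for $G(n,p)$, with paths of increasing identifiers. To apply it in any expander, we need locally computable pointers with no cycle shorter than about $n/q^2$.

We first remove all cycles of length up to about $q$. For this we use Wilson's cycle popping [W], keeping selected cycles as Kassel and Kenyon do [KK]. This alone gives $q\approx n^{1/3}$.

The main new ingredient is a *clock*. We color long stretches of pointer paths with about $q$ colors. We then redirect some pointers so that, along any cycle, the color advances by one roughly every $q$ steps. Every cycle now has length at least about $q^2$, which gives $q\approx n^{1/4}$.

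Theorem 2 also uses the leader-election rule of Chang and Roberts [CR] and Borůvka's doubling argument.

## 2. Preliminaries

We assume throughout that $n$, and hence $\tau$, is sufficiently large. A failure probability $e^{-\Omega(\tau^2)}$ is $n^{-\omega(1)}$, and polynomially many w.o.p. events hold simultaneously w.o.p.

We use the following form of the Chernoff bound. If each of $k$ successive trials succeeds with conditional probability at least $p$, then at least $kp/2$ succeed, except with probability $e^{-kp/8}$.

**Walks.** A step from $v$ chooses a uniform $i\in[2d]$. It moves to the $i$-th neighbor of $v$ if that exists, and otherwise stays at $v$. This costs one probe. The transition matrix is $P=I-\mathcal L/(2d)$, where $\mathcal L$ is the Laplacian. It is symmetric and doubly stochastic, with eigenvalues in $[0,1]$.

Cheeger's inequality states that
$$x^{\mathsf T}\mathcal Lx\ge\frac{\phi^2}{2}\min_c\sum_v\deg(v)(x_v-c)^2 .$$
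So $P$ has spectral gap at least $\phi^2/(4\kappa)$, and $|P^t(x,y)-1/n|\le e^{-t\phi^2/(4\kappa)}$. In particular,
$$\frac1{2n}\le P^t(x,y)\le\frac2n\qquad\text{for all }x,y\text{ and }t\ge\tau. \tag{1}$$

**The core.** Run $K\ge\tau^2$ independent walks of length $\tau$ from vertex $1$, and let $S$ be the set of visited vertices. The *core* is a canonical breadth-first tree of the traversed edges, rooted at $1$. It has depth at most $\tau$ and costs $K\tau$ probes.

While at most $n/2$ vertices have been visited, the next endpoint is new with probability at least $1/4$. Therefore, w.o.p.,
$$|S|\ge\min\{K/8,\;n/2\}. \tag{2}$$

If $K=\tau^2n$, then $S=V$ w.o.p. by (1). When $\tau>n^{1/100}$, this costs $\tau^{O(1)}$ probes and proves Theorems 1–3. **In Sections 3–8 we therefore assume $\tau\le n^{1/100}$.**

## 3. From long cycles to a spanning tree

For $j\in[J]$, $t\in[\tau]$ and $v\in V$, let $\psi_{j,t}(v)$ be an independent step from $v$, specified by the tape. Define the *search maps*
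$$\Psi_{j,0}=\mathrm{id},\qquad \Psi_{j,t}=\Psi_{j,t-1}\circ\psi_{j,t}.$$
Evaluating $\Psi_{j,t}$ costs $t$ probes.

**Lemma 5.** For fixed nonempty $C,S\subseteq V$ and each $j$,
$$\Pr[\Psi_{j,\tau}(C)\cap S\ne\emptyset]\ge\frac1{\tau+2}\min\Big\{1,\frac{|C||S|}{2n}\Big\}.$$

*Proof.* Let $W$ count the $v\in C$ with $\Psi_{j,\tau}(v)\in S$. By (1), $\mu=\mathbb EW\ge|C||S|/(2n)$.

The trajectories from $u$ and $v$ move independently until they meet, and together afterwards. Generate them from independent walks $X^u,X^v$, letting both follow $X^v$ after the first meeting. The probability that both end in $S$ is at most
$$\Pr[X^u_\tau\in S]\Pr[X^v_\tau\in S]+\sum_{t=0}^{\tau}\Pr[X^u_t=X^v_t,\ X^v_\tau\in S].$$
Sum over $u,v\in C$ and use $\sum_uP^t(u,x)\le1$. This gives $\mathbb EW^2\le\mu^2+(\tau+1)\mu$. Hence
$$\Pr[W>0]\ge\frac{\mu^2}{\mathbb EW^2}\ge\frac{\mu}{\mu+\tau+1}\ge\frac{\min\{1,\mu\}}{\tau+2}.\qquad\square$$

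A *pointer map* is a map $F:V\to V$ that sends each vertex to a neighbor.

**Lemma 6.** Fix a pointer map $F$ whose cycles all have at least $\ell$ vertices. Fix a rooted subtree of $G$ with vertex set $S$ and depth $D$. Let
$$J\ge\tau^3\max\{1,\;n/(\ell|S|)\}.$$
There is a parent rule that w.o.p. defines a spanning tree of depth at most $\ell+\tau+D$. One evaluation uses at most $J\tau^2$ probes, $O(J\tau)$ membership or parent lookups in the subtree, and one evaluation of $F$.

*Proof.* The *rank* of $v$ is the least $t\in\{0,\dots,\tau\}$ such that $\Psi_{j,t}(v)\in S$ for some $j$. If there is no such $t$, the rank is infinite. Assign parents as follows.

- A vertex of rank $0$ lies in $S$ and keeps its parent in the subtree. The root has none.
- A vertex $v$ of finite rank $t\ge1$ has parent $\psi_{j,t}(v)$, for the least $j$ witnessing its rank. This parent has rank at most $t-1$, so it differs from $v$ and is a neighbor.
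- A vertex $v$ of infinite rank has parent $F(v)$.

For each $v$, the vertices $v,F(v),\dots,F^{\ell-1}(v)$ are distinct. By Lemma 5 and independence over $j$, they all have infinite rank with probability $e^{-\Omega(\tau^2)}$. So w.o.p. every vertex reaches a vertex of finite rank within $\ell$ parent steps, and reaches the root within $\tau+D$ further steps. $\square$

## 4. Popping short cycles

Fix an integer $L$ with $\tau\le L\le n^{1/4}$, and put
$$T=2\tau^3L,\qquad R=\tau^5\lceil\sqrt n\rceil .$$
Note that $RT\le n$.

Give every vertex $v$ an infinite stack of independent *cards*, each naming a vertex with law $P(v,\cdot)$. Reading a card costs one probe. The algorithms will use only the first $T$ cards of each stack.

The top cards define a map $V\to V$. A cycle of this map is *short* if it has at most $L$ vertices, and *long* otherwise. Fixed points count as short cycles. To *pop* a cycle is to discard the top card at each of its vertices. We pop only short cycles.

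**The order of popping is irrelevant** [W]. Suppose some finite sequence of pops leaves no short cycle. A short cycle present at the start persists until it is popped, and it is disjoint from all cycles popped before it. So it occurs in the sequence and can be moved to the front. By induction on the length of the sequence, every maximal sequence of pops is finite and ends in the same configuration.

### The exploration

The *exploration from $v$* maintains a simple path $Y_t=(y_0,\dots,y_{N_t})$, starting with $Y_0=(v)$. Its tip is $X_t=y_{N_t}$. Each step reads the top card $X_{t+1}$ of the tip.

- If $X_{t+1}$ is not on the path, append it.
- If $X_{t+1}=y_i$ closes a short cycle, pop that cycle and truncate the path to $(y_0,\dots,y_i)$.
- If $X_{t+1}$ closes a long cycle, stop and set $\zeta=t+1$.

Each step reads a previously unread card, so $X$ is a walk with transition matrix $P$. For the analysis, we continue it independently after the exploration stops.

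Before time $\zeta$, one step increases $N_t$ by at most $1$ and decreases it by less than $L$. The prefix $(y_0,\dots,y_m)$ does not change while $N_t\ge m$.

**Lemma 7.** Almost surely $\zeta<\infty$. Moreover, w.o.p.:

(a) $N_t\ge t/(8\tau)$, and in particular $N_t\ge L$, whenever $T\le t<\zeta$;

(b) $\zeta\le R$.

*Proof.* Put $A=\tau L$ and $B=2\tau A$, so that $T=\tau B$. We divide time into consecutive blocks.

Suppose a block starts at time $s<\zeta$. Let $D$ consist of the last $A$ vertices of $Y_s$, or all of them if there are fewer. Call a time $t\ge s+\tau$ *bad* if
$$X_t\in D\cup\{X_s,\dots,X_{t-\tau}\}.$$
The block ends at its first bad time or at time $s+B$, whichever comes first. It is *good* if it has no bad time, and *bad* otherwise. Blocks starting at or after $\zeta$ are declared good, with length $B$. By (1), conditionally on the past, a block is bad with probability at most
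$$2B(A+B)/n\le16\tau^4L^2/n\le n^{-1/4}.$$

*Claim.* At every time $t<\zeta$ in the block, $N_t\ge N_s-A$. If the block is good and ends before $\zeta$, then $N_{s+B}\ge N_s+A$.

Write $Y_s=(y_0,\dots,y_{N_s})$. Let $m$ be the minimum of $N_t$ over $s\le t<\min\{s+\tau,\zeta\}$. Then $m\ge N_s-(\tau-1)L$.

Consider the first time $t$ in the block, if any, with $s+\tau\le t<\zeta$ and $X_t=y_i$ for some $i\le m$. Until then the prefix $(y_0,\dots,y_m)$ is intact. This step closes a short cycle, so $i\ge m-L+1>N_s-A$. Thus $y_i\in D$, the time is bad, and the block ends with $N_t=i>N_s-A$. At all earlier times in the block, and throughout it if there is no such $t$, the path has length at least $m$. This proves the first assertion.

Now suppose the block is good and ends before $\zeta$. Write $Y_{s+B}=(y_0,\dots,y_m,z_1,\dots,z_k)$ and $z_0=y_m$. Let $t_i$ be the time of the last visit to $z_i$ up to time $s+B$. Then $s\le t_0<s+\tau$ and $t_k=s+B$.

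The top card of $z_{i-1}$ is the last card read there, so $X_{t_{i-1}+1}=z_i=X_{t_i}$. Since $t_i$ is not bad, $t_i-t_{i-1}\le\tau$. Hence $k\ge B/\tau-1=2A-1$, and $N_{s+B}=m+k\ge N_s+A$. The claim follows.

*Proof of (a).* The probability that at least $j/4$ of the first $j$ blocks are bad is at most $2^jn^{-j/16}$. So w.o.p. this happens for no $j\ge\tau$. If $T\le t<\zeta$, the number $j$ of blocks completed by time $t$ is at least $\lfloor t/B\rfloor\ge\tau$. The claim gives
$$N_t\ge(j/2-1)A\ge\frac{tA}{4B}=\frac{t}{8\tau}.$$
By the Borel–Cantelli lemma, almost surely the same inequality holds for all sufficiently large $t<\zeta$. Since $N_t<n$, it follows that $\zeta<\infty$ almost surely.

*Proof of (b).* Put $b=\lceil\sqrt n\rceil$, so that $b>\tau L$. Let $s_i$ be the first time $t<\zeta$ with $N_t=2b+i\tau$, or $\infty$ if there is none. Note that $s_{i+1}\ge s_i+\tau$.

Given the history up to a finite $s_i$, the vertex $X_{s_i+\tau}$ is among the first $b$ vertices of $Y_{s_i}$ with probability at least $b/(2n)\ge1/(2b)$. In that case $\zeta\le s_i+\tau$, because $\tau$ short pops cannot shorten the path that far. Then $s_{i+1}=\infty$.

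It follows that $\Pr[s_{\tau^2b}<\infty]\le e^{-\tau^2/2}$. So w.o.p. $N_t\le2\tau^3b$ for all $t<\zeta$. By (a), $\zeta-1\le\max\{T,16\tau^4b\}<R$. $\square$

### The map $f$

Call a set *frozen* if it is closed under the top cards and contains no short cycle. No later pop touches a frozen set. The final path $Y_{\zeta-1}$ of an exploration is frozen.

Given a frozen set $Z$ produced by earlier explorations, we can explore from a vertex outside $Z$. We now also stop on reading a card that points into $Z$. The final path is added to $Z$, which remains frozen. Between explorations, all remaining cards outside $Z$ are unread. Each new exploration is therefore, conditionally on the past, the process of Lemma 7, possibly stopped early.

Repeating this freezes all of $V$ almost surely. So popping terminates, and the final top cards define a map $f$ that does not depend on the order of popping. **The map $f$ is a pointer map whose cycles all have more than $L$ vertices.**

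**Corollary 8.** There is a procedure that makes at most $T$ probes and w.o.p., for every $v$, returns $v,f(v),\dots,f^L(v)$.

*Proof.* Explore from $v$ on the original stacks for at most $T$ steps. Return the first $L+1$ vertices of the last path, or the whole path if it is shorter. If $\zeta\le T$, this path is frozen and contains a long cycle. Otherwise, Lemma 7(a) shows that its first $L+1$ vertices persist in the frozen path $Y_{\zeta-1}$. $\square$

## 5. Every path has many disjoint side branches

Fix an integer $M$ with $1\le M\le n^{1/4}/\tau^{13}$, and put
$$h=\tau^{10}M,\qquad L=\tau^2h .$$
Then $h\le n^{1/4}/\tau^3$, $L\le n^{1/4}$ and $T=2\tau^5h$. Let $f$ be the map of Section 4.

For each vertex $u$, let $g(u)$ be a further independent step from $u$. Define
$$Q(v)=\{f^i(v):0\le i<h\},\qquad \mathrm{Br}(u)=\{f^i(g(u)):0\le i<3h\}.$$
These sets have exactly $h$ and $3h$ vertices. We call $\mathrm{Br}(u)$ the *branch* at $u$.

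**Lemma 9.** W.o.p., for every $v$ there are at least $\tau^2M$ vertices $u\in Q(v)$ whose branches are disjoint from each other and from $Q(v)$.

We will expose the branches one at a time. To measure how much exposed vertices obstruct later branches, define for $U\subseteq V$
$$w_U(z)=\frac1\tau\sum_{u\in U}\sum_{t=1}^{\tau}P^t(u,z),\qquad w_U(Z)=\sum_{z\in Z}w_U(z).$$
Double stochasticity gives $0\le w_U(z)\le1$ and $w_U(V)=|U|$. Also, $w_U$ is increasing in $U$.

**Lemma 10.** Fix $U$ with $|U|\le T$.

(a) For a walk $X$ from any vertex, w.o.p. $\sum_{t=0}^{R}w_U(X_t)\le\tau^3$.

(b) Let $e(u)$ be the probability that a walk from $u$ avoids $U$ at times $1,\dots,\tau$. Then $\sum_{u\in U}e(u)\ge|U|/(2\tau)$.

*Proof.* (a) Split the times into residue classes modulo $\tau$. In each class the first term is at most $1$. By (1), every later term has mean at most $2|U|/n\le2/R$, conditionally on the preceding terms of the class.

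Since $e^x\le1+2x$ on $[0,1]$, the class sum $\Sigma$ satisfies $\mathbb E e^{\Sigma}\le e(1+4/R)^R\le e^5$. By Markov's inequality, w.o.p. every class sum is at most $\tau^2$.

(b) By (1), a walk from $x\in U$ avoids $U$ throughout $[\tau,2\tau]$ with probability at least $1/2$. On this event, its last visit to $U$ before time $\tau$ is followed by $\tau$ steps outside $U$. Hence
$$\frac12\le\sum_{t=0}^{\tau-1}\sum_{u\in U}P^t(x,u)\,e(u).$$
Sum over $x\in U$ and use $\sum_xP^t(x,u)\le1$. $\square$

*Proof of Lemma 9.* It suffices to treat a fixed $v$. Explore from $v$ first, obtaining a frozen set $Z_0$. This determines $Q=Q(v)\subseteq Z_0$.

We then perform $k=\tau^4M=h/\tau^6$ trials. A trial chooses a previously unchosen $u\in Q$, by a rule given below, and reveals $g(u)$. It then explores from $g(u)$, unless that vertex is already frozen. Let $Z_i$ be the frozen set after $i$ trials.

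*Step 1: the frozen set stays small.* We claim that w.o.p., for all $i\le k$,
$$|Z_i|\le(i+1)R,\qquad w_Q(Z_i\setminus Q)\le(i+1)\tau^3. \tag{3}$$
The size bound follows from Lemma 7(b). Each trial uses a fresh walk after $Q$ is known. By Lemmas 7(b) and 10(a), it adds weight at most $\tau^3$ w.o.p.

It remains to bound $w_Q(Z_0\setminus Q)$. Let $X$ be the walk of the first exploration, and put $U_s=\{X_0,\dots,X_s\}$. By Lemma 10(a) and the Markov property, w.o.p.
$$\sum_{t=s}^{s+R}w_{U_s}(X_t)\le\tau^3\qquad\text{for every }s<T .$$
Take $s$ to be the last time before $\zeta$ with $N_s=h-1$. By Lemma 7(a), $s<T$. The path is longer at all subsequent times, so $Q$ is the vertex set of $Y_s$, and $Q\subseteq U_s$. Every vertex of $Z_0\setminus Q$ is visited between times $s$ and $\zeta\le R$. Thus $w_Q(Z_0\setminus Q)\le\tau^3$, which proves (3).

*Step 2: each trial has a good chance of success.* Call a trial *successful* if it freezes more than $L$ new vertices. Suppose that $i<k$ trials have been performed and that (3) holds for $Z_i$.

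Let $e_i(u)$ be the probability that a fresh walk from $u$ avoids $Z_i$ at times $1,\dots,\tau$. By Lemma 10(b) and a union bound,
$$\sum_{u\in Q\text{ unchosen}}e_i(u)\ \ge\ \frac h{2\tau}-\tau\,w_Q(Z_i\setminus Q)-k\ \ge\ \frac h{2\tau}-k(\tau^4+1)\ \ge\ \frac h{4\tau}.$$
The rule is to choose an unchosen $u$ maximizing $e_i(u)$. Then $e_i(u)\ge1/(4\tau)$.

The step to $g(u)$, followed by the walk of the new exploration, is a fresh walk from $u$. By (1), it hits $Z_i$ at some time in $(\tau,T+1]$ with probability at most
$$\frac{2TkR}{n}\le\frac{8\tau^4h^2}{\sqrt n}\le\frac8{\tau^2}.$$
So, with conditional probability at least $1/(5\tau)$, the new exploration avoids $Z_i$ at its own times $0,\dots,T$ and satisfies Lemma 7(a).

In that case it either closes a long cycle, or steps into $Z_i$ from a path with $N_t\ge L$. Either way the trial succeeds.

*Step 3: counting successes.* For the purpose of counting, declare all remaining trials successful if (3) ever fails. The Chernoff bound and Step 1 then show that w.o.p. there are at least $k/(10\tau)\ge\tau^2M$ genuine successes.

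Since $L\ge3h$, the branch of a successful trial consists of vertices newly frozen in that trial. These branches are therefore pairwise disjoint and avoid $Q$. $\square$

## 6. The clock

**Proposition 11.** For every integer $1\le M\le n^{1/4}/\tau^{13}$, there is a procedure that always makes $O(\tau^{15}M)$ probes and w.o.p. evaluates a pointer map $F$ whose cycles all have more than $\tau^{10}M^2$ vertices.

*Proof.* Use $h,L,f,g$ from Section 5. Independently *mark* each vertex with probability $1/h$. Also give each vertex an independent uniform label in $\mathbb Z/M\mathbb Z$.

Let $\rho(v)$ be the least $i\ge0$ for which $f^i(v)$ is marked. The *color* $c(v)$ is the label of that marked vertex. Call $Q(v)$ a *runway* if $\rho(v)=h-1$, that is, if its last vertex is its only marked vertex.

**(i) W.o.p., every sequence $v,f(v),\dots,f^{L-1}(v)$ contains a runway.**

These vertices are distinct, and they contain $\lfloor\tau^2/2\rfloor$ disjoint windows of $2h$ consecutive vertices. Independently for each window, with probability at least $\frac14\cdot\frac12$, its first half is unmarked and its second half contains a mark. Such a window contains a runway. This proves (i). In particular, w.o.p. $\rho(v)<L$ for every $v$, so all colors are defined.

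Call $u$ a *jumper* if
$$\rho(u)<h,\qquad\rho(g(u))\ge2h,\qquad c(g(u))=c(u)+1 .$$
Define
$$F(u)=\begin{cases}g(u)&\text{if $u$ is a jumper,}\\ f(u)&\text{otherwise.}\end{cases}$$
A jumper has $g(u)\ne u$, so $F$ is a pointer map. By (i), we can evaluate $F(u)$ by applying Corollary 8 at $u$ and at $g(u)$. This costs at most $2T+1=O(\tau^{15}M)$ probes. If either returned path has no mark, the procedure answers arbitrarily.

**(ii) W.o.p., every runway contains a jumper.**

Fix $f$ and $g$ satisfying Lemma 9, and fix $v$. Condition on marks and labels in $Q(v)$ that make it a runway. All its vertices then have $\rho<h$ and a common color $a$.

Consider one of the $\tau^2M$ branches $\mathrm{Br}(u)$ given by Lemma 9. The vertex $u$ is a jumper if the following all hold:

- the first $2h$ vertices of the branch are unmarked;
- its last $h$ vertices include a mark;
- its first marked vertex has label $a+1$.

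This has probability at least $\frac1{16}\cdot\frac12\cdot\frac1M$. The branches are disjoint from each other and from $Q(v)$, so these events are independent under our conditioning. The probability that none occurs is at most $e^{-\tau^2/32}$. This proves (ii).

Assume (i) and (ii), and consider a cycle of $F$. It contains a jumper. Otherwise it would be a cycle of $f$, which contains a runway and hence a jumper.

From a jumper $u$, the cycle moves to $g(u)$, where $\rho\ge2h$. Following $f$ decreases $\rho$ by one and preserves the color until the mark is reached. No vertex with $\rho\ge h$ is a jumper. So the cycle follows $f$ for more than $h$ steps and then enters a runway. By (ii), it meets its next jumper $u'$ at or before the mark. Therefore
$$c(u')=c(g(u))=c(u)+1 .$$
After one turn around the cycle, the color returns to its initial value. The number of jumpers on the cycle is thus a positive multiple of $M$. Consecutive jumpers are more than $h$ steps apart, so the cycle has more than $hM=\tau^{10}M^2$ vertices. $\square$

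## 7. Proofs of Theorems 1 and 3

The map $F$, the core and the search maps use independent parts of the tape. We may therefore condition on the first two when applying Lemma 6.

**Proof of Theorem 1.** Apply Proposition 11 with $M=\lfloor n^{1/4}/\tau^{13}\rfloor$. Put
$$\ell'=\min\{\ell,\tau^{10}M^2\}\ge\frac{\ell}{4\tau^{16}},\qquad q=\big\lceil\sqrt{n/\ell'}\,\big\rceil .$$
Build the core from $K=\tau^2q$ walks. By (2), $|S|\ge q$ w.o.p. Lemma 6, with $\ell'$ and $J=\tau^3q$, gives w.o.p. a spanning tree of depth at most $\ell+2\tau$.

A parent query rebuilds the core, evaluates the search maps, and evaluates $F$ once. On every tape this costs
$$O(K\tau+J\tau^2+\tau^{15}M)=O\big(\tau^{13}\sqrt{n/\ell}\,\big)$$
probes. Taking $\ell=\lfloor\sqrt n\rfloor$ gives the first assertion. $\square$

**Proof of Theorem 3.** Put $M=\lceil(n/d)^{1/3}\rceil$. By Theorem 1, it suffices to achieve $M\tau^{O(1)}$ probes when $M\le n^{1/4}/\tau^{13}$.

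Take $F$ from Proposition 11, and build the core $S$ from $K=\tau^3M$ walks. Extend it to a tree on $S^+=S\cup\Gamma(S)$, where $\Gamma$ denotes the neighborhood, by attaching each new vertex to its least neighbor in $S$. A lookup in this tree costs at most $|S|=O(\tau^4M)$ pair probes.

To bound $|S^+|$, expose the walks in order. Let $U$ be the union of the neighborhoods of the endpoints seen so far. While $|U|\le n/2$, (1) shows that the next endpoint $x$ satisfies
$$\mathbb E|\Gamma(x)\setminus U|\ge\frac1{2n}\sum_{z\notin U}\deg z\ge\frac d{4\kappa}.$$
The increase $|\Gamma(x)\setminus U|$ is at most $d$, so it is at least $d/(8\kappa)$ with probability at least $1/(8\kappa)$. Since $\kappa\le\tau$, w.o.p.
$$|S^+|\ge\min\{n/2,\;Kd/(128\kappa^2)\}\ge\min\{n/2,\;Md\}.$$
With $\ell=2M^2$ we have $\ell|S^+|\ge n$. Lemma 6 therefore applies with $J=\tau^3$. The total cost is $O(\tau^{15}M)$ probes. $\square$

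## 8. Proof of Theorem 2

We construct a spanning forest that is cheap to query, together with a set of spare edges that connects it. Any fixed edge is spare so rarely that, when it is, the query can afford a global computation.

**The forest.** Use Section 4 with $L=\tau$, so that $T=2\tau^4$. Let $\hat f(v)$ be the second vertex returned by Corollary 8, or $v$ if there is none. Evaluating $\hat f$ always costs at most $T$ probes, and $\hat f=f$ w.o.p.

Choose an independent uniformly random ordering of $V$. The earliest vertex on each cycle of $\hat f$ is called a *leader*. The edges $\{v,\hat f(v)\}$, over all non-leaders $v$, form a spanning forest $H$ with one leader in each component.

To test whether $z$ is a leader, follow $\hat f$ from $z$ until a vertex repeats or a vertex preceding $z$ in the ordering appears. The vertex $z$ is a leader exactly when this process returns to $z$.

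The $i$-th evaluation of $\hat f$ is made only if $z$ is the earliest of $i$ distinct vertices determined by the stacks. This has probability at most $1/i$. The expected cost of the test is therefore at most $T(1+\ln n)=O(\tau^5)$.

**Lemma 12.** Each fixed vertex $z$ is a leader with probability $O(\tau^5/n)$.

*Proof.* Consider the exploration from $z$ on the original stacks. Suppose that $\hat f=f$ and that the conclusions of Lemma 7 hold. This event depends only on the stacks and holds w.o.p.

If $z$ lies on a cycle of $f$, that cycle is $Y_{\zeta-1}$. Then $X_\zeta=z$ and $\tau<\zeta\le n$. The cycle has $N_{\zeta-1}+1\ge\zeta/T$ vertices: this is trivial if $\zeta\le T$, and follows from Lemma 7(a) otherwise. Given the stacks, $z$ is its leader with probability at most $T/\zeta$. By (1),
$$\Pr[z\text{ is a leader}]\le n^{-\omega(1)}+\sum_{t=\tau}^{n}P^t(z,z)\,\frac Tt=O\Big(\frac{T\log n}{n}\Big).\qquad\square$$

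**Spare edges.** Take independent search maps with $J=\tau^4$. An edge is *spare* if it equals $\{u,\psi_{j,t}(u)\}$ for some $u,j,t$ such that $\Psi_{j,t}(u)$ is a leader.

Whether a given edge is spare is decided by at most $2J\tau$ leader tests. The tested vertices are independent of the stacks and the ordering. So this decision costs $O(\tau^{10})$ probes in expectation. By Lemma 12,
$$\Pr[e\text{ is spare}]=O(\tau^{10}/n)\qquad\text{for every }e\in E. \tag{4}$$

**Lemma 13.** W.o.p., $H$ together with the spare edges is connected.

*Proof.* Condition on the stacks and the ordering. Split $[J]$ into $\tau$ batches of size $\tau^3$. Let $H_i$ consist of $H$ and the spare edges arising from the first $i$ batches.

Given these batches, let $D$ be a component of $H_i$ with $|D|\le n/2$, and choose a leader $z\in D$. Apply Lemma 5 to $V\setminus D$ and $\{z\}$. Each index $j$ in the next batch has probability at least $1/(4\tau+8)$ of giving $\Psi_{j,\tau}(u)=z$ for some $u\notin D$.

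Every edge traversed by such a trajectory is spare, since the rest of the trajectory ends at $z$. So w.o.p. the next batch joins every such $D$ to another component.

By induction, w.o.p. every component of $H_i$ with at most $n/2$ vertices has at least $2^i$ vertices. Since $2^\tau>n$, the graph $H_\tau$ is connected. $\square$

**The algorithm.** Define the output by starting with $H$, scanning the spare edges in lexicographic order, and adding each one that creates no cycle. By Lemma 13, the output is a spanning tree w.o.p. A query $e$ is answered as follows.

1. Evaluate $\hat f$ and the leader test at both endpoints. If $e\in H$, answer yes.
2. If $e$ is not spare, answer no.
3. Otherwise, evaluate $\hat f$ and all the maps $\psi_{j,t}$ at every vertex. Compute the entire output and answer accordingly.

Steps 1 and 2 cost $O(\tau^{10})$ probes in expectation. Step 3 always costs at most $n(T+J\tau)=O(n\tau^5)$ probes, and by (4) it is reached with probability $O(\tau^{10}/n)$. The expected cost is therefore $O(\tau^{15})$ for every edge. $\square$

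## 9. Proof of Proposition 4

Here we use the lazy simple random walk, whose stationary distribution is $\pi(v)=\deg(v)/(2|E|)$. By Cheeger's inequality, there is $t_0=O(\phi^{-2}\log n)$ such that a walk of length $t_0$, from any vertex, ends at each $y$ with probability at least $\pi(y)/2$.

Build a core $S$ from $K=\lceil\sqrt{n\ln n}\rceil$ such walks. The vertices with $\pi(v)\ge1/(2n)$ have total mass at least $1/2$. While the visited set has mass below $1/4$, the next endpoint is a new vertex of this kind with probability at least $1/8$. Hence $\pi(S)\ge K/(32n)$ w.o.p.

Give stacks for this walk to the vertices outside $S$, and pop cycles of *all* lengths. This is Wilson's algorithm [W]. Every exploration reaches $S$ almost surely, so popping terminates. By the order-independence argument of Section 4, the result is a unique forest directed towards $S$. Together with the core, it forms a spanning tree.

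The parent of $v\notin S$ is found by exploring from $v$ on the original stacks until the walk hits $S$. Every $t_0$ steps, the walk hits $S$ with conditional probability at least $K/(64n)$. Cap the exploration at $t_0\lceil256(n/K)\ln n\rceil$ steps. The probability that any of the $n$ explorations is cut off is at most $n^{-3}$.

Both the core and the capped exploration cost $O(t_0\sqrt{n\log n})=O(\sqrt n\,\phi^{-2}\log^{3/2}n)$ probes. $\square$

## 10. Open questions

I do not prove a matching worst-case lower bound, so it remains open whether the exponent $1/4$ is optimal. The powers of $\tau$ are large and have not been optimized. It is also open whether the dependence on the degree ratio $\kappa$ can be removed from Theorems 1 and 2.
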